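\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,palatino}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\title{A direct proof of the classification of\\
very stable Higgs bundles of type $(1,\dots,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

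\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hausel and Hitchin that a stable chain
of line bundles on a curve is a very stable Higgs bundle exactly when the
product of its maps has only simple zeroes. For simple zeroes, the powers of a
nilpotent Higgs field split the filtration which describes the upward flow. At
a repeated zero, changing one vector of a local frame produces a second
nilpotent point of the flow. The filtration itself is found by maximising a sum
of degrees.
\end{abstract}

\section{Introduction}

Very stable vector bundles, those on which every nilpotent Higgs field is zero,
go back to Drinfeld and Laumon \cite{laumon}. Hausel and Hitchin \cite{HH}
extended the notion to Higgs bundles as follows.

Let $C$ be a smooth complex projective curve of genus $g>1$ with canonical
bundle $K$, and let $\M$ be the moduli space of semistable Higgs bundles
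$(E,\Phi:E\to EK)$ of rank $n>1$ and degree $d$. The group $\T=\C^\times$ acts
on $\M$ by scaling $\Phi$. A stable fixed point $\calE\in\M^{s\T}$ has the
\emph{upward flow}
\[
W^+_\calE=\{(E,\Phi)\in\M \mid \lim_{\lambda\to0}(E,\lambda\Phi)=\calE\},
\]
and is called \emph{very stable} if no other point of $W^+_\calE$ has nilpotent
Higgs field. A fixed point has \emph{type} $(1,\dots,1)$ if it is a chain of
line bundles:
\begin{equation}\label{chain}
\calE=(L_0\oplus\dots\oplus L_{n-1},\Psi),\qquad
\Psi|_{L_{i-1}}=b_i:L_{i-1}\to L_iK,\qquad \Psi|_{L_{n-1}}=0.
\end{equation}
The central result of \cite{HH}, on which its mirror symmetry results are
built, is the following classification.

\begin{theorem}[{\cite[Theorem 1.2]{HH}}]\label{main}
A stable Higgs bundle $\calE$ of the form \eqref{chain} is very stable if and
only if all zeroes of $b=b_{n-1}\circ\dots\circ b_1$ are simple.
\end{theorem}

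The proof in \cite{HH} uses Hecke transformations. Sufficiency is an induction
on the number of zeroes of $b$. It starts from the Hitchin section, which is
identified with an upward flow by Bia\l ynicki-Birula theory, and it follows
filtrations and stability through each transformation. For necessity one passes
to an auxiliary fixed point, finds a curve in a connected variety of invariant
subspaces, and checks stability at the far end of the resulting Hecke curve.
Gonz\'alez and Hausel \cite{GH}, in their study of even upward flows, write down
such curves explicitly and keep the induction. Hecke transformations are also
the main tool in Gonz\'alez's extension to semisimple groups \cite{gonzalez} and
in the work of Gothen, Oliveira and Pereira \cite{GOP} on zero velocity flows.

Here each direction comes from one formula. A point $(E,\Phi)$ of $W^+_\calE$
has a flag of subbundles with quotients $L_i$. If $\Phi$ is nilpotent and $b$
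has simple zeroes, then the maps
\[
s_i=\frac{\Phi^i|_{L_0}}{b_i\circ\dots\circ b_1}:L_i\to E
\]
have no poles, and together they are an isomorphism $\calE\cong(E,\Phi)$. This
observation replaces the whole induction, including its base case, and it is the
main point of the paper. If $b$ has a repeated zero, we replace one vector $e_j$
of a local frame of $\calE$ by $e_j+z^{-1}e_{i-1}$. The resulting Higgs bundle
lies on a Hecke curve of the kind used in \cite{HH,GH} (see
Remark~\ref{hecke}), but its properties can be read off from the frame, with no
auxiliary fixed points and no slope inequalities.

We use no result of \cite{HH}. In particular we prove the description of
$W^+_\calE$ by flags, using a shortened form of an argument of Simpson
\cite{simpson-idm}. Only the following foundational facts
\cite{nitsure,simpson} enter the proof of Theorem~\ref{main}.
\begin{enumerate}
\item[(F1)] $\M$ is a quasi-projective variety, and a family of semistable Higgs
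bundles induces a morphism from its base to $\M$. A semistable Higgs bundle
defining the same point of $\M$ as a stable one is isomorphic to it.
\item[(F2)] The endomorphisms of a stable Higgs bundle are scalars. A Higgs
bundle which is not semistable has a unique maximal destabilising Higgs
subbundle.
\end{enumerate}

Section~\ref{flows} describes the upward flows and Section~\ref{verystable}
proves Theorem~\ref{main}. Section~\ref{mult} is an independent supplement, with
a brief proof of the closedness criterion and multiplicity formula
\cite[Theorems 1.1 and 1.3]{HH} through which the classification is applied. We
do not revisit the mirror symmetry results of \cite{HH}.

\section{Upward flows and filtrations}\label{flows}

\subsection{Limits of the $\T$-action}

Let $(E,\Phi)$ have rank $n$ and degree $d$. For a coherent sheaf $F$ put
$\rho(F)=n\deg F-d\rank F$. This is additive in exact sequences, and
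semistability says that $\rho\le 0$ on $\Phi$-invariant subbundles, or
equivalently on $\Phi$-invariant subsheaves.

A \emph{compatible filtration} is an increasing sequence of subbundles
$(E_i)_{i\in\Z}$, equal to $0$ for $i\ll0$ and to $E$ for $i\gg0$, such that
$\Phi(E_i)\subset E_{i+1}K$. Its graded Higgs bundle $(G,\gr\Phi)$ consists of
$G=\bigoplus G_i$, where $G_i=E_{i+1}/E_i$, and the induced maps
$G_{i-1}\to G_iK$. The automorphism $f_\lambda$ of $G$ which is $\lambda^{-i}$
on $G_i$ satisfies
\begin{equation}\label{weight}
f_\lambda\,(\gr\Phi)\,f_\lambda^{-1}=\lambda^{-1}\gr\Phi .
\end{equation}
We begin with the usual Rees construction.

\begin{lemma}\label{rees}
If $(G,\gr\Phi)$ is semistable, then so is $(E,\Phi)$, and
$\lim_{\lambda\to0}(E,\lambda\Phi)=(G,\gr\Phi)$.
\end{lemma}

\begin{proof}
An invariant subbundle $F\subset E$ gives the invariant subsheaf
$\bigoplus (F\cap E_{i+1})/(F\cap E_i)$ of $G$, of the same rank and degree.
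So $(E,\Phi)$ is semistable.

Split the filtration over the members of an affine cover of $C$. Then $E$ is
obtained by regluing $G$ with unipotent block upper triangular maps
$g_{\alpha\beta}$, and $\Phi$ is given by local Higgs fields $\Phi_\alpha$ on
$G$. Conjugation by $f_\lambda$ multiplies a block $G_j\to G_i$ by
$\lambda^{j-i}$. Hence $f_\lambda g_{\alpha\beta}f_\lambda^{-1}$ and
$\lambda f_\lambda\Phi_\alpha f_\lambda^{-1}$ are polynomial in $\lambda$, with
values $1$ and $\gr\Phi$ at $\lambda=0$. They define a family over $\A^1$ whose
members are $(E,\lambda\Phi)$ for $\lambda\ne0$ and $(G,\gr\Phi)$ for
$\lambda=0$. Now apply (F1).
\end{proof}

\begin{lemma}\label{max}
Every semistable $(E,\Phi)$ has a compatible filtration whose graded Higgs
bundle is semistable.
\end{lemma}

\begin{proof}
To a compatible filtration attach the integer $w=\sum_i\rho(E_i)$, a finite sum
because $\rho(0)=\rho(E)=0$. If $E_i=E_{i+1}$ then $E_i$ is invariant, so
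$\rho(E_i)\le0$. There are at most $n$ other indices, and the degrees of the
subbundles of $E$ are bounded above. So $w$ is bounded above. The filtration
with a single step is compatible, and we may therefore choose a compatible
filtration with $w$ maximal.

Suppose that $(G,\gr\Phi)$ is not semistable, and let $H$ be its maximal
destabilising Higgs subbundle. By \eqref{weight} and uniqueness, every
$f_\lambda$ preserves $H$, so $H=\bigoplus H_i$ with $H_i\subset G_i$. Let
$E_i'\subset E_{i+1}$ be the preimage of $H_i$. Since $\gr\Phi$ maps $H_i$ into
$H_{i+1}K$, the $E_i'$ form a compatible filtration. But
$\sum_i\rho(E_i')=w+\rho(H)>w$, a contradiction.
\end{proof}

\begin{remark}
For flat connections, Lemma~\ref{max} and the passage from $E_i$ to $E_i'$ are
due to Simpson \cite[Theorem 2.5]{simpson-idm}, who iterates the modification
and controls several invariants to show that it stops. Maximising $w$, the
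familiar Hilbert--Mumford weight of a filtration (see e.g.\ \cite{heinloth}),
takes the place of that analysis.
\end{remark}

\subsection{Upward flows of type $(1,\dots,1)$}

Until the end of Section~\ref{verystable}, $\calE$ is a stable Higgs bundle of
the form \eqref{chain}. It is indecomposable, so no $b_i$ is identically zero.

\begin{definition}
An \emph{$\calE$-flag} on $(E,\Phi)$ is a compatible filtration
$0=E_0\subset E_1\subset\dots\subset E_n=E$ together with isomorphisms
$E_{i+1}/E_i\cong L_i$ which identify $\gr\Phi$ with $\Psi$.
\end{definition}

The next statement is a case of \cite[Proposition 4.2]{CW} and
\cite[Proposition 3.4]{HH}.

\begin{proposition}\label{flag}
A Higgs bundle is semistable and lies in $W^+_\calE$ if and only if it has an
$\calE$-flag.
\end{proposition}

\begin{proof}
Sufficiency is Lemma~\ref{rees}. Conversely, filter $(E,\Phi)\in W^+_\calE$ as
in Lemma~\ref{max}. Limits in $\M$ are unique, so Lemma~\ref{rees} and (F1) let
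us identify $(G,\gr\Phi)$ with $\calE$. It remains to compare the gradings. Let
$f'$ act by $2^{-i}$ on $L_i$. Both $f_2$ and $f'$ conjugate $\Psi$ to $\Psi/2$,
so $f_2^{-1}f'$ is an automorphism of $\calE$, hence a scalar. Comparing
eigenspaces gives $L_i=G_{i+k}$ for some fixed $k$, and we shift the indices
by $k$.
\end{proof}

\section{Very stable Higgs bundles of type $(1,\dots,1)$}\label{verystable}

\subsection{Simple zeroes}

\begin{proposition}\label{simple}
Suppose that all zeroes of $b$ are simple. If $(E,\Phi)$ has an $\calE$-flag and
$\Phi$ is nilpotent, then $(E,\Phi)\cong\calE$.
\end{proposition}

\begin{proof}
For $0\le i\le n-1$, the restriction of $\Phi^i$ to $E_1=L_0$ is a map
$L_0\to E_{i+1}K^i$. Its projection to $L_iK^i$ is $p_i=b_i\circ\dots\circ b_1$,
where $p_0=1$.

Let $c$ be a zero of $p_i$, so that $b_k(c)=0$ for some $1\le k\le i$. Then
$\Phi_c$ preserves the $k$-dimensional space $E_k|_c$. As $\Phi_c$ is nilpotent,
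$\Phi_c^k$ kills this space, which contains $E_1|_c$. Thus $\Phi^i|_{L_0}$
vanishes at every zero of $p_i$. These zeroes are simple, so
\[
s_i=\Phi^i|_{L_0}/p_i:L_i\to E_{i+1}
\]
has no poles. It splits the projection $E_{i+1}\to L_i$, and therefore
$(s_0,\dots,s_{n-1}):\bigoplus L_i\to E$ is an isomorphism of vector bundles.
It carries $\Psi$ to $\Phi$, because $\Phi s_{i-1}=s_ib_i$ by definition and
$\Phi s_{n-1}=0$ by $\Phi^n=0$.
\end{proof}

\subsection{Repeated zeroes}

\begin{proposition}\label{repeated}
Suppose that $b$ has a repeated zero $c$. Then there is a Higgs bundle
$(E,\Phi)\not\cong\calE$ which has an $\calE$-flag and a nilpotent Higgs field.
\end{proposition}

\begin{proof}
Near $c$ choose a local parameter $z$, a trivialisation of $K$ and generators
$e_k$ of $L_k$. Regard the $b_k$ as functions, so that $\Psi e_{k-1}=b_ke_k$,
with the convention $b_ne_n=0$. By assumption we can choose $1\le i\le j\le n-1$
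such that either $i<j$ and $z$ divides both $b_i$ and $b_j$, or $i=j$ and $z^2$
divides $b_j$.

Let $E$ be the locally free sheaf of rational sections of $\bigoplus L_k$ which
equals $\bigoplus L_k$ away from $c$, and whose stalk at $c$ has the basis
\begin{equation}\label{frame}
e_0,\ \dots,\ e_{j-1},\quad u=e_j+z^{-1}e_{i-1},\quad e_{j+1},\ \dots,\ e_{n-1}.
\end{equation}
This stalk contains $ze_j=zu-e_{i-1}$. Hence it contains every
$\Psi e_{k-1}=b_ke_k$ and, in both cases, also
\[
\Psi u=b_{j+1}e_{j+1}+z^{-1}b_ie_i .
\]
So $\Psi$ defines a nilpotent Higgs field $\Phi$ on $E$.

Let $E_k\subset E$ consist of the sections with no component in
$L_k,\dots,L_{n-1}$. At $c$ it is spanned by the first $k$ vectors of
\eqref{frame}, so projection to $L_k$ gives an isomorphism
$E_{k+1}/E_k\cong L_k$. The conditions $\Phi(E_k)\subset E_{k+1}K$ and
$\gr\Phi=\Psi$ hold away from $c$, hence everywhere. This is an $\calE$-flag.

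Finally, the sheaf $\ker\Phi^{n-j}$ consists of the sections of $E$ with no
component in $L_0,\dots,L_{j-1}$. By \eqref{frame} it is spanned at $c$ by
$ze_j,e_{j+1},\dots,e_{n-1}$. Thus
\[
\ker\Phi^{n-j}=L_j(-c)\oplus\bigoplus_{k>j}L_k,\qquad\text{whereas}\qquad
\ker\Psi^{n-j}=L_j\oplus\bigoplus_{k>j}L_k .
\]
The degrees differ, so $(E,\Phi)\not\cong\calE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{flag} and (F1), $\calE$ is very stable exactly when every
nilpotent Higgs bundle with an $\calE$-flag is isomorphic to $\calE$. Apply
Propositions~\ref{simple} and~\ref{repeated}.
\end{proof}

\begin{remark}\label{hecke}
Up to a twist by $\calO(c)$, the bundle defined by \eqref{frame} is obtained
from $\calE$ by two Hecke transformations. It appears in that form in
\cite[\S4.2.3]{HH} for $n=2$ and in \cite[\S3]{GH} for $j-i$ odd. The
simplification in Proposition~\ref{repeated} lies in defining it in one step and
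verifying its properties directly.
\end{remark}

\subsection{Example in rank $2$}

In a local frame adapted to the flag, a nilpotent Higgs field has the form
\[
\Phi=\begin{pmatrix}p&q\\ b&-p\end{pmatrix},\qquad p^2=-qb .
\]
If $b=z$ then $b$ divides $p$, and the splitting $s_1$ is the vector $(p/b,1)$.
If $b=z^2$ there is also the solution $p=-z$, $q=-1$, for which $s_1$ has a
pole. This is the Higgs field of Proposition~\ref{repeated} in the frame
$e_0,u$.

\section{Closed upward flows and multiplicities}\label{mult}

Now let $\calE\in\M^{s\T}$ be of any type, and let $T^+_\calE$ be the part of
$T_\calE\M$ of positive weight. Write
$h:\M\to\calA=\bigoplus_{i=1}^nH^0(C;K^i)$ for the Hitchin map,
$N=h^{-1}(0)$ for the nilpotent cone as a scheme, and $r=\dim\calA$. We write
$\chi_\T$ for the Hilbert series of a graded algebra in the variable $t$, where
a function $f$ has degree $k$ if $f(\lambda p)=\lambda^kf(p)$.

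In this section we quote some further standard results. The map $h$ is proper
\cite{nitsure}. The stable locus $\M^s$ is smooth of dimension $2r$ and has a
symplectic form of weight one \cite{hitchin,nitsure,BR}. This form pairs the
weights $k$ and $1-k$ in $T_\calE\M$, so $\dim T^+_\calE=r$. The point $\calE$
has an invariant affine neighbourhood $U\subset\M^s$ \cite{sumihiro}, which
necessarily contains $W^+_\calE$. Finally, $W^+_\calE$ is a locally closed
subvariety, equivariantly isomorphic to $T^+_\calE$ \cite[Theorem 4.1]{BB}.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{HH}}]
$\calE$ is very stable if and only if $W^+_\calE$ is closed in $\M$. In that
case $h_*\calO_{W^+_\calE}$ is free of rank
\[
m=\left.\frac{\chi_\T(\Sym T^{+*}_\calE)}{\chi_\T(\Sym\calA^*)}\right|_{t=1},
\]
and a generic fibre of $h$ meets $W^+_\calE$ transversally in $m$ points.
Moreover exactly one component of $N$ passes through $\calE$, and its
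multiplicity is $m$.
\end{theorem}

\begin{proof}
The ring $R=\C[W^+_\calE]$ is a positively graded polynomial ring in $r$
variables, and $h$ has homogeneous components $h_1,\dots,h_r$ of positive
degree. So $\calE$ is very stable exactly when $Q=R/(h_1,\dots,h_r)$ has finite
dimension. By the graded Nakayama lemma this says that $h|_{W^+_\calE}$ is
finite, or equivalently, as a map of affine varieties, proper. Since $h$ is
proper, this holds exactly when $W^+_\calE$ is closed.

In that case the $h_i$ are a homogeneous system of parameters of $R$, so
$R\cong Q\otimes\C[\calA]$ as a graded $\C[\calA]$-module. Comparing Hilbert
series gives $\dim Q=m$. The finite map $h|_{W^+_\calE}$ of degree $m$ is
\'etale over a dense open set, which gives the statement on generic fibres.

Choose local coordinates centred at $\calE$ consisting of homogeneous functions
on $U$, with $x_1,\dots,x_r$ of positive degree and $y_1,\dots,y_r$ of degree
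$\le0$. Letting $\lambda\to0$ shows that the $y_i$ vanish on $W^+_\calE$, so by
dimension they define it near $\calE$. Thus $B=\calO_{N,\calE}$ satisfies
$B/(y)=Q$, and its completion $\C[[x,y]]/(h)$ is generated over $\C[[y]]$ by
finitely many monomials $\mu$ in $x$. Write
\[
x_i^k=\sum_\mu a_\mu(y)\,\mu+\sum_l q_l(x,y)\,h_l
\]
and keep only the terms of degree $k\deg x_i$. For large $k$ the first sum
contributes none. So the ideal $\p=(x)$ of $B$ is nilpotent. Each $h_l$ has
positive degree and hence lies in $(x)$, so $B/\p$ is regular of dimension $r$
with coordinates $y$. Therefore $\p$ is the only minimal prime of $B$, and $B$
is a complete intersection, in particular Cohen--Macaulay. The Samuel
multiplicity $e((y),B)$ is then the length of $B/(y)$, and it is additive over
minimal primes \cite[Theorems 17.11 and 14.7]{matsumura}. This gives
\[
m=\dim Q=e((y),B)=\ell(B_\p)\,e((y),B/\p)=\ell(B_\p).\qedhere
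\]
\end{proof}

\begin{remark}
For vector bundles the closedness criterion is due to Pauly and Pe\'on-Nieto
\cite{PP}. The algebra $Q$ is the multiplicity algebra of Hausel and Hitchin
(see \cite{hausel}), and we claim no novelty for the first two paragraphs of the
proof. The third replaces the $K$-theoretic intersection argument of
\cite[\S5.1]{HH}.
\end{remark}

\end{document}
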